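\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of GNS inequalities]{\textbf{A short proof of Gagliardo--Nirenberg--Sobolev inequalities for convex domains and cubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benguria, Vallejos and Van Den Bosch found explicit lower bounds for a Gagliardo--Nirenberg--Sobolev (GNS) constant of convex domains and of cubes. They also showed that, in a cube, one quarter of the constant of $\R^d$ is a threshold below which minimizers exist. We give a short proof of their whole theorem, with the same constants. First we derive the two lower bounds by condensed versions of the known arguments. Then we obtain all the other statements by cutting along $d$ hyperplanes. No rearrangement, isoperimetric theorem, partition of unity or optimizer in $\R^d$ is needed.
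\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Among the inequalities of Gagliardo and Nirenberg \cite{Gag959,Nir959}, the one with exponent
\[
p=2+4/d
\]
has a special place, because of its connection with the Lieb--Thirring inequalities \cite{LiTh976}. This Gagliardo--Nirenberg--Sobolev (GNS) inequality reads
\begin{equation} \label{eq:GNS}
G(d)\int_{\R^d}\abs{f}^p \le \int_{\R^d}\abs{\nabla f}^2 \left(\int_{\R^d} f^2\right)^{2/d}, \qquad f\in H^1(\R^d),
\end{equation}
where $G(d)$ denotes the best constant and all functions are real valued. It is a classical result of Sz.-Nagy \cite{Nag941} that $G(1)=\pi^2/4$.

A version of \eqref{eq:GNS} on cubes enters Nam's Lieb--Thirring inequality with a gradient correction \cite{Nam018}. This led Benguria, Vallejos and Van Den Bosch \cite{BVV1} to study, for a bounded convex domain $\Omega\subset\R^d$, the constant
\begin{equation} \label{eq:var}
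G(\Omega,d)=\inf_u \frac{\int_\Omega\abs{\nabla u}^2\left(\int_\Omega u^2\right)^{2/d}}{\int_\Omega\abs{u-u_\Omega}^p}, \qquad u_\Omega=\frac1{\abs\Omega}\int_\Omega u .
\end{equation}
Here $u$ ranges over the nonconstant functions in $W^{1,1}(\Omega)$ with finite numerator, that is, in $H^1(\Omega)$. For the unit cube $Q=[0,1]^d$ we put $G_Q(d)=G(Q,d)$. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{BVV1}}] \label{thm:main}
The constants in \eqref{eq:GNS} and \eqref{eq:var} have these properties.
\begin{enumerate}[i)]
\item $G_Q(1)=G(1)/4=\pi^2/16$, and $G_Q(1)$ has no minimizer.
\item If $d\ge3$ and $\Omega$ is a bounded convex domain, then
\[
G(\Omega,d)\ge\left(\frac{d\,\abs\Omega}{\operatorname{diam}(\Omega)^d\,C_{\rm HLS}(d,d-1,2)}\right)^2 .
\]
\item If $d\ge2$, then
\[
\frac{G(d)}4\ge G_Q(d)\ge\frac{\pi^2d^2}{(d+4)(d+2)N_d^{2/d}},
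\]
and $G_Q(d)$ has a minimizer whenever $G_Q(d)<G(d)/4$.
\end{enumerate}
The Hardy--Littlewood--Sobolev constant $C_{\rm HLS}$ is defined in \eqref{eq:HLS}. The lattice constant $N_d$ is defined in \eqref{eq:defN} and bounded in \eqref{eq:boundN}.
\end{theorem}

Point ii) is proved in Section~\ref{sec:convex}, and the lower bound of point iii) in Section~\ref{sec:cubes}. Section~\ref{sec:cut} treats the upper bound, the one-dimensional case and the existence of minimizers. Besides \eqref{eq:GNS}, \eqref{eq:HLS} and the value of $G(1)$, all of which are also taken as known in \cite{BVV1}, we use only basic facts about Sobolev spaces and Fourier series.

We call $v\in H^1(\Omega)$ \emph{normalized} if $\int_\Omega v=0$ and $\int_\Omega v^2=1$. Replacing $u$ by $u-u_\Omega$ does not increase $\int_\Omega u^2$ and leaves the other two integrals in the quotient \eqref{eq:var} unchanged. By homogeneity,
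\begin{equation} \label{eq:norm}
G(\Omega,d)=\inf_{v \text{ normalized}}\frac{\int_\Omega\abs{\nabla v}^2}{\int_\Omega\abs v^p},
\end{equation}
and this infimum is attained if and only if the one in \eqref{eq:var} is.

\bigskip

We close the introduction by comparing our proof with the earlier ones. Sections~\ref{sec:convex} and~\ref{sec:cubes} contain no new idea. As in \cite{BVV1}, they rest on a classical potential estimate and on Rumin's method \cite{Rum011}, and we have only shortened the computations. The simplification is in Section~\ref{sec:cut}, which replaces the longest and least elementary part of the original proof.

In \cite{BVV1}, existence is proved by truncating a minimizing sequence and rearranging it towards a corner. This requires a rearrangement inequality in the cube, which is derived from the isoperimetric theorem of Morgan and Johnson for small volumes \cite{MoJo000}. Rearrangements are used for $d=1$ as well. The same authors later gave a second argument \cite{BVV2}, written for smooth domains and for planar domains with corners. It uses the IMS formula for a partition of unity with two length scales adapted to the minimizing sequence. This leads to model problems on half-spaces and sectors, and the latter are solved by rearrangement. In both papers, the upper bound relies on a radial optimizer for \eqref{eq:GNS}.

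Here the upper bound comes from bisecting an arbitrary test function $d$ times. For the rest, we cut the cube just once in each direction. Every piece then contains a corner, and reflecting the piece about that corner produces the factor $1/4$. In one dimension we cut at a zero of the function. In higher dimensions we insert one cutoff and average over its position.

These devices have precedents. Bisecting the constraint by a hyperplane is the idea of Lopes' reflection method \cite{Lop996}, see also \cite{Mar009}. Averaging over the position of a cutoff is a step in \cite[Lemma 2.1]{BVV2}, which is the closest earlier work. A pigeonhole form of that step gives almost sharp GNS inequalities on tori, see \cite[Proposition 2.3]{LiWa021} and, for the circle, \cite{LRS988}. Deducing compactness from an almost sharp inequality is standard in critical problems, see for instance \cite{Che984}. None of the results of these papers is used below.

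\section{A lower bound for convex domains in $\R^d$, $d\ge3$} \label{sec:convex}

For $d\ge3$, the number $C_{\rm HLS}=C_{\rm HLS}(d,d-1,2)$ is the constant in the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiLo001},
\begin{equation} \label{eq:HLS}
\bigl\lVert \abs{\cdot}^{1-d}*g\bigr\rVert_{2d/(d-2)}\le C_{\rm HLS}\norm g_2, \qquad g\in L^2(\R^d).
\end{equation}

\begin{theorem} \label{thm:convex}
Let $\Omega\subset\R^d$, $d\ge3$, be a bounded convex domain of diameter $D$. Every normalized $v$ satisfies
\[
\int_\Omega\abs v^p\le\left(\frac{D^d\,C_{\rm HLS}}{d\,\abs\Omega}\right)^2\int_\Omega\abs{\nabla v}^2 .
\]
\end{theorem}

Convexity enters through a well known pointwise bound.

\begin{lemma}[{\cite[Lemma 7.16]{GiTr983}, \cite[Lemma 1.7.3]{Dav990}}] \label{lem:potential}
Let $v$ be normalized, and let $g$ be $\abs{\nabla v}$ extended by zero outside $\Omega$. Then
\[
\abs v\le\frac{D^d}{d\,\abs\Omega}\,\abs{\cdot}^{1-d}*g \qquad\text{almost everywhere in }\Omega .
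\]
\end{lemma}

\begin{proof}
By density and \eqref{eq:HLS}, we may take $v$ smooth. Fix $x\in\Omega$. If $y=x+\rho\theta\in\Omega$ with $\abs\theta=1$ and $\rho>0$, then $\rho\le D$ and, by convexity, $\abs{v(x)-v(y)}\le\int_0^\infty g(x+r\theta)\di r$. Integration over $y$ in polar coordinates gives
\[
\abs\Omega\,\abs{v(x)}\le\frac{D^d}{d}\int_{\abs\theta=1}\int_0^\infty g(x+r\theta)\di r\di\theta
=\frac{D^d}{d}\int_{\R^d}\frac{g(x+z)}{\abs z^{d-1}}\di z. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Since $\norm v_2=1$, H\"older's inequality gives $\int_\Omega\abs v^p\le\norm v_{2d/(d-2)}^2$. Now apply Lemma~\ref{lem:potential} and \eqref{eq:HLS}.
\end{proof}

\section{A lower bound for cubes} \label{sec:cubes}

On the cube one can use Fourier series. Let
\begin{equation} \label{eq:defN}
N_d=\sup_{r>0}\; r^{-d}\,\#\{k\in\Z^d:0<\abs k<r\}.
\end{equation}
In \cite{BVV1} the same lattice points are counted in the positive orthant, with weight $2^\ell$ if they have $\ell$ nonzero coordinates. Thus \eqref{eq:defN} is the smallest value of $N_d$ allowed there.

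\begin{theorem} \label{thm:cubes}
In every dimension,
\[
G_Q(d)\ge\frac{\pi^2d^2}{(d+4)(d+2)N_d^{2/d}} .
\]
Moreover, if $\omega_\ell$ denotes the volume of the unit ball of $\R^\ell$, then
\begin{equation} \label{eq:boundN}
N_d\le\sum_{\ell=1}^d\binom d\ell\frac{\omega_\ell}{\ell^{(d-\ell)/2}} .
\end{equation}
\end{theorem}

The argument is Rumin's \cite{Rum011}, as adapted to cubes in \cite{Lun017,BVV1}.

\begin{proof}
Let $v$ be normalized. Extend it to a function that is even and $2$-periodic in each variable, and write $v=\sum_{k\in\Z^d}c_ke^{i\pi k\cdot x}$. Then $c_0=0$ and $\sum\abs{c_k}^2=1$. The partial sum $v_r$ over $\abs k<r$ is also even in each variable, and $\abs{v_r}\le(N_dr^d)^{1/2}$ by the Cauchy--Schwarz inequality. Parseval's identity and $\abs k^2=\int_0^{\abs k}2r\di r$ give
\begin{align*}
\frac1{\pi^2}\int_Q\abs{\nabla v}^2=\sum_k\abs k^2\abs{c_k}^2
&=\int_0^\infty\int_Q\abs{v-v_r}^2\di x\;2r\di r\\
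&\ge\int_Q\int_0^\infty\bigl[\abs{v(x)}-(N_dr^d)^{1/2}\bigr]_+^2\,2r\di r\di x\\
&=N_d^{-2/d}\int_Q\abs v^p\di x\int_0^1(1-t^{d/2})^2\,2t\di t,
\end{align*}
where we substituted $r=(v(x)^2/N_d)^{1/d}\,t$. The integral in $t$ equals
\[
1-\frac8{d+4}+\frac2{d+2}=\frac{d^2}{(d+4)(d+2)},
\]
which proves the first claim.

For \eqref{eq:boundN}, note that a lattice point with exactly $\ell$ nonzero coordinates is determined by one of $\binom d\ell$ sets of positions and by a point $k\in(\Z\setminus\{0\})^\ell$. Attach to $k$ the open unit lattice cube that extends from the vertex $k$ towards the origin. These cubes are disjoint, and those with $\abs k<r$ lie in the ball of radius $r$. So there are at most $\omega_\ell r^\ell$ such $k$, and there are none if $r\le\sqrt\ell$. For every $r$, their number is therefore at most $\omega_\ell\,\ell^{-(d-\ell)/2}r^d$. Summing over $\ell$ finishes the proof.
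\end{proof}

\section{Cutting and comparison in cubes} \label{sec:cut}

We now compare $G_Q(d)$ with $G(d)/4$. The upper bound is obtained by selecting a good orthant for a given test function.

\begin{lemma} \label{lem:upper}
The inequality $G_Q(d)\le G(d)/4$ holds in every dimension.
\end{lemma}

\begin{proof}
Let $\gamma>G(d)$. By density, there is $f\in C_c^\infty(\R^d)$ with
\[
\int_{\R^d}f^2=1,\qquad\int_{\R^d}\bigl(\abs{\nabla f}^2-\gamma\abs f^p\bigr)<0 .
\]
Choose a hyperplane $x_1=\text{const}$ that halves the first integral, and keep a side on which the second integral is negative. Do the same in the remaining region with $x_2$, and so on up to $x_d$. We are left with an orthant $A$ such that
\[
\int_Af^2=2^{-d},\qquad\int_A\abs{\nabla f}^2<\gamma\int_A\abs f^p .
\]
After translating and reflecting $f$, we have $A=[0,\infty)^d$.

For large $L$, the function $f$ vanishes on $A\setminus[0,L]^d$. Its average over $[0,L]^d$ is then the constant $m_L=L^{-d}\int_Af$, whose norm in $L^p([0,L]^d)$ is $O(L^{d/p-d})$ and tends to zero. The quotient in \eqref{eq:var} is invariant under dilations, so
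\[
G_Q(d)\le\lim_{L\to\infty}\frac{(2^{-d})^{2/d}\int_A\abs{\nabla f}^2}{\int_{[0,L]^d}\abs{f-m_L}^p}
=\frac14\,\frac{\int_A\abs{\nabla f}^2}{\int_A\abs f^p}<\frac\gamma4 .
\]
Let $\gamma$ decrease to $G(d)$.
\end{proof}

In the other direction we need a single observation. For $0<a<1$, the set
\[
\Sigma_a=\{x\in Q: x_i=a\text{ for some }i\}
\]
cuts $Q$ into $2^d$ boxes $B$, one at each corner.

\begin{lemma} \label{lem:cut}
If $w\in H^1(Q)$ has zero trace on $\Sigma_a$, then
\[
\frac{G(d)}4\int_Q\abs w^p\le\left(\max_B\int_Bw^2\right)^{2/d}\int_Q\abs{\nabla w}^2 .
\]
\end{lemma}

\begin{proof}
Fix $B$. By a symmetry of the cube we may write $B=\prod_i[0,b_i]$, with $w=0$ on the faces $x_i=b_i$. The function $w(\abs{x_1},\dots,\abs{x_d})$ on $\prod_i[-b_i,b_i]$ is in $H^1$ and vanishes on the boundary, so its extension by zero is in $H^1(\R^d)$. It consists of $2^d$ copies of $w|_B$. Since $(2^d)^{2/d}=4$, inequality \eqref{eq:GNS} becomes
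\[
\frac{G(d)}4\int_B\abs w^p\le\left(\int_Bw^2\right)^{2/d}\int_B\abs{\nabla w}^2 .
\]
Now sum over $B$.
\end{proof}

On an interval, a normalized function supplies its own cut.

\begin{theorem} \label{thm:one}
We have $G_Q(1)=G(1)/4=\pi^2/16$, and there is no minimizer.
\end{theorem}

\begin{proof}
A normalized $v$ is continuous and takes both signs. Let $a$ be a zero of $v$ between a point where $v>0$ and a point where $v<0$. The integrals of $v^2$ over $[0,a]$ and $[a,1]$ are both positive, hence both less than $1$. Lemma~\ref{lem:cut} gives the strict inequality
\[
\frac{G(1)}4\int_0^1v^6<\int_0^1(v')^2 .
\]
Together with \eqref{eq:norm}, Lemma~\ref{lem:upper} and $G(1)=\pi^2/4$, this proves both claims.
\end{proof}

In higher dimensions the cut has to be made by hand, but on average it costs little.

\begin{theorem} \label{thm:exist}
Let $d\ge2$. If $G_Q(d)<G(d)/4$, then $G_Q(d)$ has a minimizer.
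\end{theorem}

\begin{proof}
Let $v$ be normalized, let $\eps>0$, and put
\[
\eta_a(x)=\min\left\{1,\frac{\abs{x_1-a}}\eps,\dots,\frac{\abs{x_d-a}}\eps\right\}.
\]
This function is $\eps^{-1}$-Lipschitz and vanishes on $\Sigma_a$. Hence $w=\eta_av$ has zero trace on $\Sigma_a$, with $\norm w_2\le1$ and $\norm{\nabla w}_2\le\norm{\nabla v}_2+\eps^{-1}$. By Lemma~\ref{lem:cut},
\[
\frac{G(d)}4\int_Q\eta_a^p\,\abs v^p\le\bigl(\norm{\nabla v}_2+\eps^{-1}\bigr)^2 .
\]
For fixed $x$, we have $\eta_a(x)=1$ for all $a$ outside $d$ intervals of length $2\eps$. Integrating over $a\in(0,1)$, we obtain
\begin{equation} \label{eq:almost}
(1-2d\eps)\,\frac{G(d)}4\int_Q\abs v^p\le\bigl(\norm{\nabla v}_2+\eps^{-1}\bigr)^2 .
\end{equation}

Now let $(v_n)$ be a minimizing sequence for \eqref{eq:norm}. If $\norm{\nabla v_n}_2\to\infty$ along a subsequence, then along it \eqref{eq:almost} gives
\[
(1-2d\eps)\,\frac{G(d)}4\le\frac{\int_Q\abs{\nabla v_n}^2}{\int_Q\abs{v_n}^p}\left(1+\frac1{\eps\norm{\nabla v_n}_2}\right)^2\longrightarrow G_Q(d).
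\]
For small $\eps$ this contradicts the hypothesis, so $(v_n)$ is bounded in $H^1(Q)$.

Since $1/p>1/2-1/d$, the Rellich--Kondrachov theorem provides a subsequence that converges weakly in $H^1(Q)$ and strongly in $L^2(Q)$ and $L^p(Q)$. Its limit $v$ is normalized, and weak lower semicontinuity yields $\int_Q\abs{\nabla v}^2\le G_Q(d)\int_Q\abs v^p$. Thus $v$ is a minimizer.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Point i) is Theorem~\ref{thm:one}, point ii) follows from Theorem~\ref{thm:convex} and \eqref{eq:norm}, and point iii) consists of Lemma~\ref{lem:upper} and Theorems~\ref{thm:cubes} and~\ref{thm:exist}.

\end{document}
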